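\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\trace}{\mathrm{trace}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ue}{\mathbf{e}}
\newcommand{\uL}{\mathbf{L}}
\newcommand{\up}{\mathbf{p}}
\newcommand{\uP}{\mathbf{P}}
\newcommand{\uq}{\mathbf{q}}
\newcommand{\ux}{\mathbf{x}}
\newcommand{\uy}{\mathbf{y}}
\newcommand{\uz}{\mathbf{z}}
\newcommand{\uxi}{{\boldsymbol{\xi}}}
\newcommand{\et}{\quad\text{and}\quad}

\begin{document}

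\title[Extremal numbers and a Euclidean descent]
{A short proof of Roy's theorem on extremal numbers\\
in multi-parametric geometry of numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short self-contained proof of Roy's estimate, with bounded error,
for the two-parameter successive minima attached to $(1,\xi,\xi^2)$ for a
class of extremal numbers $\xi$. It rests on one linear relation which
reproduces itself under a Euclidean descent.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $\xi\in\bR$ and let $\uxi=(1,\xi,\xi^2)$. For a point
$\ux=(x_0,x_1,x_2)\in\bR^3$, put
\[
 \Delta_0(\ux)=x_0,\qquad
 \Delta_1(\ux)=x_0\xi-x_1,\qquad
 \Delta_2(\ux)=x_0\xi^2-x_2.
\]
Given $\uq=(q_1,q_2)\in\bR^2$ and $j\in\{1,2,3\}$, let $L_{\uxi,j}(\uq)$ be
the least real number $t$ such that $j$ linearly independent points
$\ux\in\bZ^3$ satisfy
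\[
 |\Delta_0(\ux)|\le \exp(t),\quad
 |\Delta_1(\ux)|\le \exp(t-q_1),\quad
 |\Delta_2(\ux)|\le \exp(t-q_2).
\]
The map $\uL_\uxi=(L_{\uxi,1},L_{\uxi,2},L_{\uxi,3})$ from $\bR^2$ to $\bR^3$
describes simultaneous rational approximation to $\xi$ and $\xi^2$ for all
weights at once.

With one parameter, maps of this kind are the subject of the parametric
geometry of numbers of Schmidt and Summerer \cite{SS2009,SS2013}, and they
are characterized up to bounded error in \cite{R2015}. Much less is known
with two parameters. In \cite[Theorem~3.3]{R2026}, Roy determined $\uL_\uxi$
up to bounded error on the sector
\[
 \cA=\{(q_1,q_2)\in\bR^2\,;\ q_1\ge 0 \text{ and } q_2\le q_1\}
\]
when $\xi$ lies in one of the sets $\cE_m$ of extremal numbers from
\cite{R2003}. His proof, the only one that we know of, attaches an integer
point to each prefix of the Fibonacci word. It requires a study of certain
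sets of prefixes and of the factors that separate them
\cite[Sections~4--6]{R2026}, estimates for long products of matrices which
rely on the theory of \cite{R2008} (see \cite[Section~12]{R2026}), and then
separate inductions for the last coordinate of the points and for their
linear independence \cite[Section~13]{R2026}.

Our purpose is to prove the same theorem without these ingredients. The number
$\xi$ comes with a sequence of integers $(t_k)$ satisfying
$t_{k+3}=t_{k+1}t_{k+2}\pm t_k$. We consider linearly independent integer
points $\ux,\uy,\uz$ such that
\begin{equation}
\label{intro:eq}
 \pm t_{\ell-2}\ux\pm t_{\ell-1}\uy\pm t_\ell\uz=(0,0,\kappa),
\end{equation}
where $\kappa$ is a fixed integer. Reducing the coefficients modulo
$t_{\ell-1}$ or modulo $t_{\ell-2}$, as in Euclid's algorithm, gives a relation
of the same form with $\ell$ replaced by $\ell-1$ or by $\ell-2$. The new
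triple comes from the old one by a unimodular substitution, so it is again
linearly independent. Moreover, solving \eqref{intro:eq} for $\uz$ bounds all
three numbers $\Delta_i(\uz)$ in terms of $\ux$ and $\uy$. We therefore start
from the largest scale and descend towards the given point $\uq$. The only
combinatorial input is a mirror symmetry (Lemma~\ref{alpha:lemma}).

In section~\ref{sec:main}, we state the theorem and deduce it from two
propositions, which are proved in the remaining sections. No outside result
is used. Lemmas~\ref{tool:lemma} and \ref{prelim:lemma} are versions of
\cite[Lemma~2.2 and Proposition~11.1]{R2026}, included with their proofs.
Other borrowings are indicated where they occur. The further results of
\cite{R2026}, such as the self-similarity of the approximating map, are not
needed and are not discussed here.

\section{A basic tool}
\label{sec:tool}

We write $\norm{\cdot}$ for the largest absolute value of the entries of a
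vector or matrix, and $\Phi(\up)$ for the point obtained by sorting the
coordinates of $\up\in\bR^3$ in non-decreasing order. For non-zero
$\ux\in\bZ^3$ and for $\uq\in\bR^2$, we put
\[
 L_\ux(\uq)=\log\max\big\{|\Delta_0(\ux)|,\ \exp(q_1)|\Delta_1(\ux)|,\
   \exp(q_2)|\Delta_2(\ux)|\big\}.
\]
The following standard argument reduces the problem to upper bounds.

\begin{lemma}
\label{tool:lemma}
Let $\uq\in\bR^2$ and $\up\in\bR^3$ satisfy $p_1+p_2+p_3=q_1+q_2$, and let
$\delta\ge0$. If there are linearly independent $\uy_1,\uy_2,\uy_3\in\bZ^3$
with $L_{\uy_j}(\uq)\le p_j+\delta$ for $j=1,2,3$, then
$\norm{\uL_\uxi(\uq)-\Phi(\up)}\le 2\delta+\log 6$.
\end{lemma}

\begin{proof}
By hypothesis, each coordinate of $\uL_\uxi(\uq)-\Phi(\up)$ is at most
$\delta$. Choose linearly independent $\uz_1,\uz_2,\uz_3\in\bZ^3$ with
$L_{\uz_j}(\uq)=L_{\uxi,j}(\uq)$. Then
\[
 1\le\big|\det(\Delta_i(\uz_j))\big|
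  \le 6\exp\big(L_{\uxi,1}(\uq)+L_{\uxi,2}(\uq)+L_{\uxi,3}(\uq)-q_1-q_2\big).
\]
So the coordinates of $\uL_\uxi(\uq)-\Phi(\up)$ add up to at least $-\log6$,
and each of them is at least $-2\delta-\log 6$.
\end{proof}

\section{Notation and main results}
\label{sec:main}

\subsection{The map $\uP$}
Let $\gamma=(1+\sqrt5)/2$, and let $F_{-1}=0$, $F_0=1$ and
$F_{k+2}=F_{k+1}+F_k$ for $k\ge-1$. Define a map $\alpha$ from
$\bN=\{0,1,2,\dots\}$ to itself by
\begin{equation}
\label{main:eq:alpha}
 \alpha(n)=
 \begin{cases}
  n &\text{if $n=F_k$ for some $k\ge-1$,}\\
  \alpha(n-2F_{k-2}) &\text{if $F_k<n<F_{k+1}$ for some $k\ge3$.}
 \end{cases}
\end{equation}
Clearly $\alpha(n)\le n$. For $n\in\bN$ and $\uq\in\cA$, put
\[
 P_n(\uq)=\max\{n,\ q_1-n,\ q_2-\alpha(n)\}.
\]
Let $u\in\bN$ be the largest integer with $P_u(\uq)=q_1-u$, let $w$ be the
least integer with $w>u$ and $P_w(\uq)=w$, and set
\begin{equation}
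\label{main:eq:P}
 \uP(\uq)=\Phi(q_1-u,\ q_2+u-w,\ w).
\end{equation}
The existence of $u$ and $w$ will be visible in section~\ref{main:ssec:proof}.
These are the definitions of \cite[Section~3]{R2026}, with each prefix of the
Fibonacci word replaced by its length. The sector $\cA$ is called
$\cA(\epsilon)$ there.

\subsection{Main result}
Let $m\ge1$ be an integer, and put
\[
 M_k=\begin{pmatrix} m&(-1)^k\\ (-1)^{k+1}&0\end{pmatrix}\qquad(k\ge1).
\]
A real number $\xi$ belongs to $\cE_m$ if there are a constant $c_0\ge1$ and an
unbounded sequence $(W_k)_{k\ge1}$ in $\GL_2(\bZ)$ such that, for all $k\ge1$,
we have $W_{k+2}=W_{k+1}W_k$ and
\begin{itemize}
\item[(E1)] the matrix $\ux_k:=W_kM_k^{-1}$ is symmetric;
\smallskip
\item[(E2)] $c_0^{-1}\norm{W_{k+1}}\,\norm{W_k}\le\norm{W_{k+2}}
   \le c_0\norm{W_{k+1}}\,\norm{W_k}$;
\smallskip
\item[(E3)] $c_0^{-1}\norm{W_k}^{-1}\le\norm{(\xi,-1)W_k}
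   \le c_0\norm{W_k}^{-1}$.
\end{itemize}

\begin{theorem}[Roy]
\label{main:thm}
Let $m\ge1$ and $\xi\in\cE_m$. For a suitable $\rho>0$, the difference
$\uL_\uxi(\uq)-\rho\uP(\rho^{-1}\uq)$ is bounded on $\cA$.
\end{theorem}

From now on, $\xi\in\cE_m$ and $(W_k)_{k\ge1}$ are fixed. All constants,
implied or not, depend only on these data. We also put $\ue=(0,0,1)$.

\subsection{Segments}
We define recursively certain ordered pairs $(a,b)$ of positive integers with
$|a-b|=F_\ell$, called the \emph{segments of level $\ell$}. We allow $a>b$.
\begin{itemize}
\item For each $\ell\ge2$, the pair $(F_{\ell+1},F_{\ell+2})$ is a segment of
 level $\ell$, called a \emph{root}.
\item If $(a,b)$ is a segment of level $\ell\ge2$, its \emph{cut point} is the
 integer $c$ between $a$ and $b$ with
 \[
  |c-a|=F_{\ell-1}\et |c-b|=F_{\ell-2}.
 \]
 Then $(c,a)$ is a segment of level $\ell-1$ and $(b,c)$ is a segment of level
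 $\ell-2$. We call them the \emph{children} of $(a,b)$.
\end{itemize}
For example, the root $(8,13)$ has level $4$ and cut point $11$. Its children
$(11,8)$ and $(13,11)$ have cut points $9$ and $12$. The next statement is
proved in section~\ref{sec:alpha}.

\begin{proposition}
\label{main:prop1}
Let $(a,b)$ be a segment of level $\ell\ge2$ with cut point $c$. Then
$\alpha(c)=F_\ell\le\min\{\alpha(a),\alpha(b)\}$, and each integer $n$ strictly
between $a$ and $b$ satisfies $\alpha(n)\le\alpha(c)-|n-c|$.
\end{proposition}

\subsection{Points attached to a segment}
Given $\rho>0$, we write $Q=\exp(\rho)$ and
\[
 N_n(\ux)=\max\big\{Q^{-n}|\Delta_0(\ux)|,\ Q^{n}|\Delta_1(\ux)|,\
   Q^{\alpha(n)}|\Delta_2(\ux)|\big\}
\]
for $n\in\bN$ and non-zero $\ux\in\bZ^3$. The definitions give
\begin{equation}
\label{main:eq:LN}
 L_\ux(\rho\uq)\le\rho P_n(\uq)+\log N_n(\ux)\qquad(\uq\in\cA).
\end{equation}
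The following result is proved in section~\ref{sec:final}.

\begin{proposition}
\label{main:prop2}
There exist $\rho>0$, $K>0$ and an integer $\ell_0\ge2$ with the following
property. For each segment $(a,b)$ of level at least $\ell_0$, with cut point
$c$, there are linearly independent points $\ux,\uy,\uz\in\bZ^3$ such that
\[
 \max\{N_a(\ux),\,N_b(\uy),\,N_c(\uz)\}\le K
\]
and such that $\ux,\uy,\ue$ are also linearly independent.
\end{proposition}

\subsection{Proof of the main result}
\label{main:ssec:proof}
Take $\rho$ and $\ell_0$ from Proposition~\ref{main:prop2}. Fix $\uq\in\cA$ and
write $\uq=(2s,s+h)$, so that $s\ge0$, $h\le s$ and
\begin{equation}
\label{main:eq:Pn}
 P_n(\uq)=s+\max\{|s-n|,\ h-\alpha(n)\}\qquad(n\in\bN).
\end{equation}
Say that $n\in\bN$ is \emph{high} if $\alpha(n)+|s-n|\ge h$. Each $F_k$ with
$k\ge-1$ is high, because $F_k+|s-F_k|\ge s\ge h$. By \eqref{main:eq:Pn}, the
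equality $P_n(\uq)=q_1-n$ means that $n$ is high and $n\le s$, while
$P_n(\uq)=n$ means that $n$ is high and $n\ge s$. So the integers $u$ and $w$
in \eqref{main:eq:P} are the consecutive high integers with $u\le s<w$, and
$\uP(\uq)=\Phi(\up)$ where
\[
 \up=\big(s+|s-u|,\ \ q_2-(w-u),\ \ s+|s-w|\big).
\]
Since $\cA$ is a cone, we have to show that
$\uL_\uxi(\rho\uq)=\Phi(\rho\up)+\cO(1)$. As $p_1+p_2+p_3=q_1+q_2$, it suffices
by Lemma~\ref{tool:lemma} to find linearly independent
$\uy_1,\uy_2,\uy_3\in\bZ^3$ with
\begin{equation}
\label{main:eq:goal}
 L_{\uy_j}(\rho\uq)\le\rho p_j+\cO(1)\qquad(j=1,2,3).
\end{equation}
Note that $L_\ue(\rho\uq)=\rho q_2$.

If $s<F_{\ell_0+1}$, then $w\le F_{\ell_0+1}$, so $\up=(0,q_2,0)+\cO(1)$.
As $q_2\le q_1=\cO(1)$, the points $(1,0,0)$, $\ue$, $(0,1,0)$ satisfy
\eqref{main:eq:goal}.

Suppose now that $s\ge F_{\ell_0+1}$. Consider the segments $(a,b)$ of level at
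least $\ell_0$ such that $a$ and $b$ are high and
$\min\{a,b\}\le s<\max\{a,b\}$. One of the roots qualifies. Choose such a
segment with least level $\ell$, and let $c,\ux,\uy,\uz$ be as in
Proposition~\ref{main:prop2}. Since $a$ and $b$ are high, we have
\[
 \min\{a,b\}\le u\le s<w\le\max\{a,b\},
\]
and \eqref{main:eq:LN} and \eqref{main:eq:Pn} give
\[
 L_\ux(\rho\uq)\le\rho(s+|s-a|)+\cO(1),\qquad
 L_\uy(\rho\uq)\le\rho(s+|s-b|)+\cO(1).
\]

If $\ell\le\ell_0+1$, then $a,b,u,w$ are all $s+\cO(1)$, and the points
$\ux,\ue,\uy$ satisfy \eqref{main:eq:goal}.

If $\ell\ge\ell_0+2$, then $c$ is not high, for otherwise one of the children of
$(a,b)$ would contradict the choice of $\ell$. By Proposition~\ref{main:prop1},
each integer $n$ strictly between $a$ and $b$ then satisfies
\[
 \alpha(n)+|s-n|\le\alpha(c)-|n-c|+|s-n|\le\alpha(c)+|s-c|<h,
\]
so it is not high either. Hence $\{u,w\}=\{a,b\}$, and
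$\alpha(c)=F_\ell=w-u$. As $c$ is not high, we get
$P_c(\uq)=q_2-\alpha(c)=p_2$, and \eqref{main:eq:LN} gives
$L_\uz(\rho\uq)\le\rho p_2+\cO(1)$. Thus \eqref{main:eq:goal} holds for
$\ux,\uz,\uy$ if $a<b$, and for $\uy,\uz,\ux$ if $a>b$. This proves
Theorem~\ref{main:thm}. \qed

\section{The map $\alpha$}
\label{sec:alpha}

Proposition~\ref{main:prop1} comes from the fact that $\alpha$ is symmetric
around each Fibonacci number.

\begin{lemma}
\label{alpha:lemma}
We have $\alpha(F_k+j)=\alpha(F_k-j)$ for all integers $k\ge2$ and $j$ with
$|j|<F_{k-1}$.
\end{lemma}

\begin{proof}
We use induction on $k$. We may assume that $0<j<F_{k-1}$, and so $k\ge3$.
Then $i=j-F_{k-2}$ satisfies $|i|<F_{k-2}$. By \eqref{main:eq:alpha} and the
induction hypothesis,
\[
 \alpha(F_k+j)=\alpha(F_{k-1}+i)=\alpha(F_{k-1}-i)=\alpha(F_k-j).
 \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{main:prop1}]
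We claim that each segment $(a,b)$ of level $\ell$ satisfies
\begin{equation}
\label{alpha:eq1}
 \alpha(n)=\alpha(F_{\ell+1}+|n-a|)
 \quad\text{for all $n$ strictly between $a$ and $b$.}
\end{equation}
This is trivial for a root. Suppose that it holds for a segment $(a,b)$ of level
$\ell\ge2$ with cut point $c$, and let $n$ lie strictly between $a$ and $b$.
Lemma~\ref{alpha:lemma} with $k=\ell+1$ gives $\alpha(n)=\alpha(n')$, where
$n'=F_{\ell+1}-|n-a|$. Moreover,
\[
 n'=\begin{cases}
  F_\ell+|n-c| &\text{if $n$ is between $a$ and $c$,}\\
  F_\ell-|n-c|=F_{\ell-1}+|n-b| &\text{if $n$ is between $c$ and $b$.}
 \end{cases}
\]
So \eqref{alpha:eq1} holds for both children $(c,a)$ and $(b,c)$, which proves
the claim.

As $|n-c|<F_{\ell-1}$, the same formulas and Lemma~\ref{alpha:lemma} with
$k=\ell$ give
\[
 \alpha(n)=\alpha(F_\ell-|n-c|)\le F_\ell-|n-c|,
\]
with equality for $n=c$. Finally, the inequality
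$\min\{\alpha(a),\alpha(b)\}\ge F_\ell$ holds for the roots, and it passes from
a segment to its children because $\alpha(c)=F_\ell$.
\end{proof}

\section{Preliminary estimates}
\label{sec:prelim}

The facts in this section are due to Roy; see \cite[Section~2]{R2003} and
\cite[Proposition~11.1]{R2026}. As in those papers, a point
$(x_0,x_1,x_2)\in\bR^3$ is also viewed as the symmetric matrix
$\left(\begin{smallmatrix}x_0&x_1\\x_1&x_2\end{smallmatrix}\right)$. Thus (E1)
defines points $\ux_k=(x_{k,0},x_{k,1},x_{k,2})\in\bZ^3$ which, as matrices,
have determinant $\pm1$. We put
\[
 t_k=\trace(W_k)=\trace(\ux_kM_k)=mx_{k,0}\qquad(k\ge1).
\]
Since $M_{k+2}=M_k$, we have $\ux_{k+2}=W_{k+1}\ux_k$. Together with the
transposed equality, this gives
\begin{equation}
\label{prelim:eq1}
 \ux_{k+2}=\ux_{k+1}M_{k+1}\ux_k=\ux_kM_k\ux_{k+1}\qquad(k\ge1).
\end{equation}
Hence $\ux_{k+3}=W_{k+1}\ux_{k+2}=W_{k+1}^2\ux_k$. Applying the
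Cayley--Hamilton theorem to $W_{k+1}$, and then taking first coordinates, we get
\begin{equation}
\label{prelim:eq2}
 \ux_{k+3}=t_{k+1}\ux_{k+2}\pm\ux_k
 \et
 t_{k+3}=t_{k+1}t_{k+2}\pm t_k\qquad(k\ge1).
\end{equation}
The next lemma provides the number $\rho$, and so fixes $Q$ and the functions
$N_n$.

\begin{lemma}
\label{prelim:lemma}
There exist $\rho>0$ and an integer $k_0\ge3$ such that, for each $k\ge k_0$,
\[
 t_k\neq0,\qquad \log|t_k|=\rho F_k+\cO(\gamma^{-k})
 \et N_{F_k}(\ux_k)=\cO(1).
\]
\end{lemma}

\begin{proof}
Put $X_k=\norm{W_k}\ge1$, and choose $j\ge2$ with $X_j\ge2c_0^2$. By (E2) and
induction, we have $X_k\ge2c_0$ and $X_{k+2}\ge2X_{k+1}$ for all $k\ge j$. Thus
$X_k\gg2^k$. By (E3), we have $\norm{(\xi,-1)\ux_k}\ll X_k^{-1}$, and so
\begin{equation}
\label{prelim:eq3}
 |\Delta_1(\ux_k)|\ll X_k^{-1}\et|\Delta_2(\ux_k)|\ll X_k^{-1}.
\end{equation}
As $\norm{\ux_k}\asymp X_k$, it follows that $|t_k|=m|x_{k,0}|\asymp X_k$ for
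large $k$. For large $k$, we then deduce from \eqref{prelim:eq2} that
\[
 \eta_k:=\log|t_{k+1}|-\log|t_k|-\log|t_{k-1}|
 =\log\Big|1\pm\frac{t_{k-2}}{t_{k-1}t_k}\Big|=\cO(2^{-k}).
\]
Since $F_i\ll\gamma^i$ and $\gamma<2$, the series
$\delta_k=\sum_{i\ge0}(-1)^iF_i\,\eta_{k+1+i}$ converges absolutely and is
$\cO(2^{-k})$. It satisfies $\delta_{k+1}-\delta_k-\delta_{k-1}=-\eta_k$.
So, for large $k$, the numbers $\log|t_k|+\delta_k$ obey the Fibonacci
recurrence, and thus have the form $\rho F_k+\rho'(-\gamma)^{-k}$ for real
constants $\rho$ and $\rho'$. This proves the estimate for $\log|t_k|$, and
$\rho>0$ because $|t_k|\to\infty$. Finally, we have
$|x_{k,0}|\asymp X_k\asymp Q^{F_k}$ and $\alpha(F_k)=F_k$, so
\eqref{prelim:eq3} gives $N_{F_k}(\ux_k)=\cO(1)$.
\end{proof}

\section{The Euclidean descent}
\label{sec:descent}

We first exhibit a relation of the form \eqref{intro:eq} at each level. The
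minors used below are computed in the same way by Roy and Zelo for $m=3$ in
\cite[Section~2]{RZ2011}, and a companion relation between quadratic
polynomials appears in \cite[Lemma~4.1]{RZ2011}.

\begin{lemma}
\label{descent:lemma1}
There is an integer $\kappa\ge1$ such that, for each $\ell\ge3$, the points
$\ux_{\ell+1}$, $\ux_{\ell-1}$, $\ux_\ell$ are linearly independent and satisfy
\[
 \pm t_{\ell-2}\ux_{\ell+1}\pm t_{\ell-1}\ux_{\ell-1}\pm t_\ell\ux_\ell
 =\kappa\ue
\]
for some choice of signs.
\end{lemma}

\begin{proof}
The point $\ux_{k+2}$ is never a linear combination of $\ux_k$ and $\ux_{k+1}$,
because $\ux_k^{-1}\ux_{k+2}\ux_{k+1}^{-1}=M_k$ is not symmetric. Taking
$k=1,2$, we see that $\ux_2,\ux_3,\ux_4$ are linearly independent. By
\eqref{prelim:eq2}, the integer $D=|\det(\ux_k,\ux_{k+1},\ux_{k+2})|$ does not
depend on $k$. Thus $D\ge1$.

For $\ux,\uy\in\bR^3$, put $[\ux,\uy]=x_0y_1-x_1y_0$. This is the upper left
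entry of $\ux J\uy$, where
$J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. As
$\ux_kJ\ux_k=\pm J$, the formulas \eqref{prelim:eq1} give
$\ux_kJ\ux_{k+1}=\pm JM_k\ux_{k-1}$ for $k\ge2$, and
$\ux_kJ\ux_{k+2}=\pm JM_k\ux_{k+1}$. The first row of $JM_k$ is $(\pm1,0)$, so
\[
 m[\ux_k,\ux_{k+1}]=\pm t_{k-1}\et m[\ux_k,\ux_{k+2}]=\pm t_{k+1}
 \qquad(k\ge2).
\]
The conclusion follows with $\kappa=mD$, upon applying Cramer's identity
\[
 [\uy,\uz]\,\ux+[\uz,\ux]\,\uy+[\ux,\uy]\,\uz=\det(\ux,\uy,\uz)\,\ue
\]
to $(\ux,\uy,\uz)=(\ux_{\ell+1},\ux_{\ell-1},\ux_\ell)$.
\end{proof}

\begin{definition}
Let $\ell\ge3$. A \emph{frame of level $\ell$} is a triple $(\ux,\uy,\uz)$ of
linearly independent points of $\bZ^3$ such that, for some choice of signs,
\begin{equation}
\label{descent:eq:frame}
 \pm t_{\ell-2}\ux\pm t_{\ell-1}\uy\pm t_\ell\uz=\kappa\ue.
\end{equation}
\end{definition}

Frames split exactly as segments do, with $\ux,\uy,\uz$ in the roles of $a,b,c$.

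\begin{lemma}
\label{descent:lemma2}
Let $(\ux,\uy,\uz)$ be a frame of level $\ell\ge5$. Then there are
$\uz',\uz''\in\bZ^3$ such that $(\uz,\ux,\uz')$ is a frame of level $\ell-1$ and
$(\uy,\uz,\uz'')$ is a frame of level $\ell-2$.
\end{lemma}

\begin{proof}
A frame remains a frame if we change the sign of one of its points. So we may
assume that all signs in \eqref{descent:eq:frame} are $+$. By
\eqref{prelim:eq2}, we have $t_\ell=t_{\ell-2}t_{\ell-1}\pm t_{\ell-3}$ and
$t_{\ell-1}=t_{\ell-3}t_{\ell-2}\pm t_{\ell-4}$. Therefore
\begin{align*}
 \kappa\ue
 &=\pm t_{\ell-3}\uz+t_{\ell-2}\ux+t_{\ell-1}(\uy+t_{\ell-2}\uz)\\
 &=\pm t_{\ell-4}\uy\pm t_{\ell-3}\uz
    +t_{\ell-2}(\ux+t_{\ell-3}\uy+t_{\ell-1}\uz).
\end{align*}
Take for $\uz'$ and $\uz''$ the two points in parentheses. Both new triples have
determinant $\det(\ux,\uy,\uz)\neq0$.
\end{proof}

Put $\ell_0=k_0+2\ge5$. The relation \eqref{descent:eq:frame} also controls the
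third point of a frame.

\begin{lemma}
\label{descent:lemma3}
There is a constant $C>0$ with the following property. If $(a,b)$ is a segment
of level $\ell\ge\ell_0$ with cut point $c$, and if $(\ux,\uy,\uz)$ is a frame of
the same level, then
\[
 N_c(\uz)\le(1+C\gamma^{-\ell})B
 \quad\text{where}\quad B=\max\{\kappa,\,N_a(\ux),\,N_b(\uy)\}.
\]
\end{lemma}

\begin{proof}
We have $F_\ell-F_{\ell-2}=|a-c|$ and $F_\ell-F_{\ell-1}=|b-c|$. Dividing
\eqref{descent:eq:frame} by $t_\ell$ and using Lemma~\ref{prelim:lemma}, we thus
find $\theta=1+\cO(\gamma^{-\ell})$ such that, for $i=0,1,2$,
\[
 |\Delta_i(\uz)|\le\theta\Big(Q^{-|a-c|}|\Delta_i(\ux)|
   +Q^{-|b-c|}|\Delta_i(\uy)|+\kappa Q^{-F_\ell}|\Delta_i(\ue)|\Big).
\]
As $\Delta_0(\ue)=\Delta_1(\ue)=0$, this gives
\begin{align*}
 Q^{-c}|\Delta_0(\uz)|
   &\le\theta B\big(Q^{(a-c)-|a-c|}+Q^{(b-c)-|b-c|}\big),\\
 Q^{c}|\Delta_1(\uz)|
   &\le\theta B\big(Q^{(c-a)-|a-c|}+Q^{(c-b)-|b-c|}\big).
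\end{align*}
Put $\varepsilon=Q^{-F_{\ell-2}}$. The numbers $a-c$ and $b-c$ have opposite
signs and absolute values at least $F_{\ell-2}$. So, in each of these two sums,
one term is $1$ and the other is at most $\varepsilon^2$. For $i=2$,
Proposition~\ref{main:prop1} shows that $|\Delta_2(\ux)|$ and $|\Delta_2(\uy)|$
are at most $BQ^{-F_\ell}$, and that $\alpha(c)=F_\ell$. As
$|\Delta_2(\ue)|=1$, we get
\[
 Q^{\alpha(c)}|\Delta_2(\uz)|\le\theta B(2\varepsilon+1).
\]
Altogether $N_c(\uz)\le\theta(1+2\varepsilon)B$, and the lemma follows because
$\varepsilon=\cO(\gamma^{-\ell})$.
\end{proof}

\section{Proof of Proposition~\ref{main:prop2}}
\label{sec:final}

As in \cite[Section~13]{R2026}, we absorb the losses at the successive levels
into a convergent product. By Lemma~\ref{prelim:lemma}, there is
$B_0\ge\kappa$ such that $N_{F_k}(\ux_k)\le B_0$ for all $k\ge k_0$. The numbers
\[
 K_\ell=B_0\prod_{j>\ell}(1+C\gamma^{-j})\qquad(\ell\ge0)
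\]
are finite, decrease with $\ell$, and exceed $B_0$. We claim that, for each
segment $(a,b)$ of level $\ell\ge\ell_0$, there is a frame $(\ux,\uy,\uz)$ of
level $\ell$ with
\begin{equation}
\label{final:eq}
 N_a(\ux)\le K_\ell\et N_b(\uy)\le K_\ell.
\end{equation}
By Lemma~\ref{descent:lemma3}, such a frame also satisfies
$N_c(\uz)\le K_{\ell-1}$, where $c$ is the cut point of $(a,b)$.

For the root $(F_{\ell+1},F_{\ell+2})$, we start from the frame
$(\ux_{\ell+2},\ux_\ell,\ux_{\ell+1})$ of level $\ell+1$ given by
Lemma~\ref{descent:lemma1}. Lemma~\ref{descent:lemma2} turns it into a frame
$(\ux_{\ell+1},\ux_{\ell+2},\uz')$ of level $\ell$, for which \eqref{final:eq}
holds. Suppose next that $(\ux,\uy,\uz)$ satisfies \eqref{final:eq} for a
segment $(a,b)$ of level $\ell\ge\ell_0$. Then $N_a(\ux)$, $N_b(\uy)$ and
$N_c(\uz)$ are all at most $K_{\ell-1}\le K_{\ell-2}$. So the frames
$(\uz,\ux,\uz')$ and $(\uy,\uz,\uz'')$ of Lemma~\ref{descent:lemma2} have the
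required property for the children $(c,a)$ and $(b,c)$. The claim follows by
induction on the construction of the segments.

This gives the estimates of Proposition~\ref{main:prop2} with $K=K_0$. Finally,
since $t_\ell\neq0$, the relation \eqref{descent:eq:frame} shows that $\uz$ lies
in the span of $\ux,\uy,\ue$. These three points therefore span $\bR^3$, and so
they are linearly independent. \qed

\end{document}
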